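\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cayley conditions in pseudo-Euclidean spaces]
{Cayley conditions in pseudo-Euclidean spaces and transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Cayley-type periodicity criterion of Dragovi\'c and Radnovi\'c for the billiard within an ellipsoid in a pseudo-Euclidean space of any dimension and signature. Each step of the billiard is described by a $2\times2$ polynomial matrix. The product of these matrices along a closed trajectory solves a Pell equation, and one growth estimate gives the converse. Elliptic coordinates, Abelian integrals and Jacobians are not used. The original statement needs a correction concerning the symmetry with which a trajectory closes, and we prove the exact version. Light-like trajectories, multiple caustics and symmetric ellipsoids are covered without passing to limits.
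\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Whether a billiard trajectory within an ellipse closes is decided by its caustic. Cayley \cite{Cay54} expressed the answer through the Taylor coefficients of the square root of a cubic polynomial. Dragovi\'c and Radnovi\'c extended his criterion to Euclidean ellipsoids of all dimensions \cite{DR98}, and then, in \cite[Theorem 5.3]{DR12}, to the pseudo-Euclidean billiards of Khesin and Tabachnikov \cite{KT09}. Our purpose is to prove the latter result using only polynomials and $2\times2$ matrices.

The earlier proofs known to us pass through the Jacobian of a hyperelliptic curve. In \cite{DR12}, one locates the parameters of the caustics on the real line, constructs Jacobi coordinates, and follows their oscillations along a trajectory. Abelian integrals then turn closure into an equivalence of divisors, which is finally rewritten as a rank condition. A second route linearizes a Lax representation on the Jacobian, see \cite{MV91,DR98,Fed01} and, for arbitrary signature, \cite{JJ15}. Polynomial forms of the criterion, including the Pell equation, appear in \cite{RR14,DR19a,DR19b}, where they are deduced from the algebro-geometric one.

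We reach the Pell equation directly from the reflection law. Several ingredients are known. The connection between ellipsoidal billiards and second order difference operators is due to Veselov \cite{Ves88}. Up to notation, our matrix $L$ and its transformation under an ordinary reflection are the Lax pair of Fedorov \cite{Fed01} and of Jovanovi\'c and Jovanovi\'c \cite{JJ15}, which is the closest earlier work. The model for the argument is Abel's correspondence between Pell equations and periodic continued fractions \cite{Abe26}. What we add is the proof of Proposition \ref{prop:pell}, which replaces the integration of the system. A solution of the Pell equation defines a polynomial matrix whose ratio to the product of the transfer matrices is bounded, and therefore constant. Everything that we use is proved below.

The theorem in \cite{DR12} has to be corrected. If periodicity means closure in the space, its condition for even periods is sufficient but not necessary, while its condition for odd periods brings the trajectory to the antipodal point. Examples \ref{ex:triangle} and \ref{ex:quadrilateral} are explicit counterexamples. The missing conditions were found in dimensions two and three in \cite{ADR19,DR19b}, and for Euclidean spaces, in terms of divisors, in \cite{DR19a}. Our Theorem \ref{th:cayley} gives necessary and sufficient conditions in every dimension and signature, both for closure in the space and for closure up to symmetry. Remark \ref{rem:compare} explains what each of the two matrices of \cite{DR12} detects.

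In Section \ref{sec:billiard}, we describe the billiard map, its caustics and its transfer matrices. In Section \ref{sec:periodic}, we prove the Cayley-type conditions, Theorem \ref{th:cayley}, and deduce the Poncelet theorem, Theorem \ref{th:poncelet}. Section \ref{sec:degenerate} extends both to the symmetric and degenerate cases.

\section{Pseudo-Euclidean billiards and their transfer matrices}
\label{sec:billiard}

We fix the notation for the billiard map in Section \ref{sec:map} and for the caustics in Section \ref{sec:caustics}. The only computation with the dynamics that our proof needs is Lemma \ref{lemma:step} in Section \ref{sec:transfer}.

\subsection{The billiard map}
\label{sec:map}

The space $\mathbf{E}^{k,l}$ is $\mathbf{R}^d$, $d=k+l$, with the scalar product $\langle\xi,\eta\rangle=\sum\varepsilon_i\xi_i\eta_i$, where $\varepsilon_i=1$ for $i\le k$ and $\varepsilon_i=-1$ for $i>k$. We allow $k=0$ or $l=0$. Given positive numbers $a_1,\dots,a_d$, put
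$$
[\xi,\eta]=\sum_{i=1}^d\frac{\xi_i\eta_i}{a_i},
\qquad
\beta_i=\frac{\varepsilon_i}{a_i},
\qquad
D=\diag(\beta_1,\dots,\beta_d).
$$
The billiard table is bounded by the ellipsoid $\mathcal{E}:[x,x]=1$. Since $\langle D\xi,\eta\rangle=[\xi,\eta]$, the vector $Dx$ is normal to $\mathcal{E}$ at $x$.

A point $x\in\mathcal{E}$ is \emph{tropic} if this normal is light-like, that is, if $[Dx,x]=0$. Put $w=2$ at tropic points and $w=1$ elsewhere. As in \cite{DR12}, an impact at $x$ counts as $w$ reflections. Let $\mathcal{N}_x$ be the span of the vectors $D^jx$, $1\le j\le w$. The scalar product is non-degenerate on $\mathcal{N}_x$: for $w=2$ this follows from $\langle Dx,Dx\rangle=0$ and $\langle Dx,D^2x\rangle=[Dx,Dx]>0$.

The reflection at $x$ reverses the $\mathcal{N}_x$-component of the velocity and preserves the orthogonal component. For $w=1$ this is the usual law. For $w=2$ it is the limit of two usual reflections; see Section \ref{sec:tropic}, where it is also compared with the convention of \cite{DR12}.

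A \emph{state} is a pair $(x,v)$ of an impact point and an incoming velocity, scaled so that
$$
[x,x]=[x,v]=1.
$$
The reflected velocity $v'$ satisfies
\begin{equation}\label{eq:reflection}
v'=v+\mu(D)x,
\qquad
[D^jx,v+v']=0\quad(0\le j<w),
\end{equation}
where $\mu$ is a real polynomial with $\mu(0)=0$ and $\deg\mu\le w$. In particular, $[x,v']=-1$, so the next impact point is
\begin{equation}\label{eq:flight}
x'=x+tv',\qquad t=2/[v',v'].
\end{equation}
Then $[x',v']=1$, and $(x',v')$ is again a state.

\begin{definition}
Let $n\ge1$ and $\sigma=\diag(\sigma_1,\dots,\sigma_d)$, with $\sigma_i=\pm1$. A trajectory with initial state $(x,v)$ is \emph{$(n,\sigma)$-periodic} if it reaches the state $(\sigma x,\sigma v)$ after exactly $n$ reflections. For $\sigma=I$, it is \emph{$n$-periodic}. We do not require $n$ to be minimal.
\end{definition}

\subsection{Caustics}
\label{sec:caustics}

With $z=1/\lambda$, put
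$$
Q(\xi,\eta)=\sum_{i=1}^d\frac{\xi_i\eta_i}{a_i-\varepsilon_i\lambda}
=z\sum_{i=1}^d\frac{\xi_i\eta_i}{a_i(z-\beta_i)}.
$$
The quadrics confocal with $\mathcal{E}$ are $\mathcal{Q}_\lambda:Q(\xi,\xi)=1$. As a function of $z$, the form $Q(\xi,\eta)$ vanishes at $0$, tends to $[\xi,\eta]$ at infinity, and satisfies
\begin{equation}\label{eq:shift}
Q(D\xi,\eta)=z\bigl(Q(\xi,\eta)-[\xi,\eta]\bigr).
\end{equation}

To a state $(x,v)$ we attach
$$
U=Q(x,x)-1,\quad V=Q(x,v),\quad W=Q(v,v),\qquad
L=\begin{pmatrix}V&-U\\W&-V\end{pmatrix}.
$$
The line through $x$ with direction $v$ touches $\mathcal{Q}_\lambda$ when the discriminant $\Phi=V^2-UW=-\det L$ vanishes. By Lagrange's identity,
\begin{equation}\label{eq:Phi}
\Phi=z\sum_i\frac{v_i^2}{a_i(z-\beta_i)}
-z^2\sum_{i<j}\frac{(x_iv_j-x_jv_i)^2}{a_ia_j(z-\beta_i)(z-\beta_j)}.
\end{equation}
Let $\chi=\prod(z-\beta_i)$. Then $\chi\Phi$ is a polynomial, and since $\Phi(0)=0$ and $\Phi(\infty)=1$, it has the form
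$$
\chi\Phi=z(z-\gamma_1)\cdots(z-\gamma_{d-1}).
$$
The numbers $\alpha_j=1/\gamma_j$ are the parameters of the \emph{caustics}. They are real (Lemma \ref{lemma:caustics} includes a proof), and Lemma \ref{lemma:step} will show that they are constant along a trajectory. As $\Phi'(0)=-\langle v,v\rangle$, a trajectory is light-like exactly when some $\gamma_j$ is zero, that is, $\alpha_j=\infty$.

We shall work with
$$
K=\chi L,\qquad
\Delta=\chi^2\Phi=z\prod_{i=1}^d(z-\beta_i)\prod_{j=1}^{d-1}(z-\gamma_j).
$$
The matrix $K$ is polynomial and traceless, $\det K=-\Delta$, and $K(0)$ is a non-zero multiple of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Call a trajectory \emph{regular} if the $\beta_i$ are distinct, the $\gamma_j$ are distinct, and the trajectory lies in no coordinate hyperplane. It may be light-like, and some $\gamma_j$ may equal some $\beta_i$. If all the $2d-1$ numbers $\beta_i$, $\gamma_j$ are distinct, regularity is automatic: for a trajectory in $x_i=0$, the function (\ref{eq:Phi}) has no pole at $\beta_i$, so $\beta_i$ is among the $\gamma_j$.

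\begin{lemma}\label{lemma:K}
For a state of a regular trajectory:
\begin{itemize}
\item[K1] each vector $(x_i,v_i)^T$ is non-zero and is annihilated by $K(\beta_i)$;
\item[K2] $K(z)\ne0$ for every $z\in\mathbf{C}$;
\item[K3] $\Delta$ is not a square.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_i=v_i=0$, then by (\ref{eq:reflection}) and (\ref{eq:flight}) the trajectory stays in a coordinate hyperplane. The matrix $K(\beta_i)$ is a non-zero multiple of $(x_i,v_i)^T(v_i,-x_i)$. This gives K1 and $K(\beta_i)\ne0$. Also $K(0)\ne0$, and a zero of $K$ at any other point would be a multiple root of $\Delta$, hence a repeated $\gamma_j$. Finally, $\Delta$ has degree $2d$ and at least $d+1$ distinct roots.
\end{proof}

\subsection{Transfer matrices}
\label{sec:transfer}

From now on, asymptotic statements in $z$ refer to real $z\to+\infty$. Put $y=\sqrt{\Phi}$ and $Y=\chi y=\sqrt{\Delta}$, so that $y\to1$ and $Y\sim z^d$. The vectors
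\begin{equation}\label{eq:eigenvectors}
e^+=\begin{pmatrix}V+y\\W\end{pmatrix}\to\begin{pmatrix}2\\ {[v,v]}\end{pmatrix},
\qquad
e^-=\begin{pmatrix}U/(V+y)\\1\end{pmatrix}\to\begin{pmatrix}0\\1\end{pmatrix}
\end{equation}
satisfy $Le^\pm=\pm ye^\pm$ and $Ke^\pm=\pm Ye^\pm$. Their limits are linearly independent.

The \emph{transfer matrix} of the step (\ref{eq:reflection}), (\ref{eq:flight}) is
$$
T(z)=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\mu(z)&1\end{pmatrix}.
$$
By construction, $T(\beta_i)$ takes $(x_i,v_i)^T$ to $(x'_i,v'_i)^T$.

\begin{lemma}\label{lemma:step}
Let $L'$ and $(e^-)'$ correspond to the state $(x',v')$. Then
$$
L'=TLT^{-1},\qquad U=O(z^{-w}),\qquad Te^-=c\,(e^-)'\quad\text{with } c=O(z^{-w}).
$$
\end{lemma}

\begin{proof}
By (\ref{eq:shift}), (\ref{eq:reflection}) and the definition of $w$, for $1\le j\le w$ we have
$$
Q(D^jx,x)=z^jU,\qquad Q(D^jx,v+v')=z^jQ(x,v+v').
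$$
The first equality gives $U=O(z^{-w})$. Together they give
\begin{align*}
\widetilde V&:=Q(x,v')=V+\mu U,\\
\widetilde W&:=Q(v',v')=W+Q(v'-v,v+v')=W+\mu(V+\widetilde V).
\end{align*}
Thus replacing $v$ by $v'$ conjugates $L$ by the right factor of $T$. Next, replacing $x$ by $x'$ turns $(U,\widetilde V,\widetilde W)$ into $(U+2t\widetilde V+t^2\widetilde W,\ \widetilde V+t\widetilde W,\ \widetilde W)$, which is the conjugation by the left factor. So $L'=TLT^{-1}$, and $\Phi$ is preserved at both stages.

It follows that $Te^-$ is an eigenvector of $L'$ for $-y$, so $Te^-=c\,(e^-)'$. Comparing the second components and using $y^2=\widetilde V^2-U\widetilde W$, we find
$$
c=\frac{\mu U}{V+y}+1=\frac{\widetilde V+y}{V+y}
=\frac{U\widetilde W}{(V+y)(\widetilde V-y)}.
$$
Since $\widetilde V\to[x,v']=-1$, the last denominator tends to $-4$, and $c=O(z^{-w})$.
\end{proof}

Now follow a trajectory from $(x,v)$. Let $(x^{(s)},v^{(s)})$ be its state after $s\ge0$ steps, with the corresponding $w_s$, $L_s$, $e^-_s$, $T_s$. Symbols without the index $s$ refer to the initial state. Put
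$$
M_s=T_{s-1}\cdots T_0,\qquad n_s=w_0+\dots+w_{s-1},
$$
so that $n_s$ is the number of reflections made. The matrix $M_s$ is polynomial of degree at most $n_s$, its determinant is $1$, and $M_s(0)$ is upper triangular with unit diagonal. By the above,
\begin{equation}\label{eq:M}
M_s(\beta_i)\begin{pmatrix}x_i\\v_i\end{pmatrix}=\begin{pmatrix}x^{(s)}_i\\v^{(s)}_i\end{pmatrix},
\qquad
L_sM_s=M_sL,
\qquad
M_se^-=O(z^{-n_s})\,e^-_s,
\end{equation}
where the last $O$-term is a scalar.

\section{Periodic trajectories}
\label{sec:periodic}

Section \ref{sec:pell} contains the main step, the equivalence of periodicity with a Pell equation. In Section \ref{sec:cayley}, we rewrite this equation as a rank condition, obtain the theorems of Cayley and Poncelet type, and compare the result with \cite{DR12}.

\subsection{Periodicity and the Pell equation}
\label{sec:pell}

\begin{proposition}\label{prop:pell}
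A regular trajectory is $(n,\sigma)$-periodic if and only if there are real polynomials $p$, $r$ such that
\begin{equation}\label{eq:pell}
p^2-\Delta r^2=1,\qquad \deg p=n,
\end{equation}
with $p(0)=1$ and $p(\beta_i)=\sigma_i$ for all $i$.
\end{proposition}

\begin{proof}
Suppose that $(x^{(s)},v^{(s)})=(\sigma x,\sigma v)$ and $n_s=n$. Then $L_s=L$, so $M_s$ commutes with the non-scalar $2\times2$ matrix $K$. Hence
\begin{equation}\label{eq:monodromy}
M_s=pI+rK
\end{equation}
for some real rational functions $p$, $r$. Here $p=\frac12\tr M_s$ is a polynomial of degree at most $n$, with $p(0)=1$. Since $rK$ is polynomial, K2 shows that $r$ has no poles. Taking determinants gives $p^2-\Delta r^2=1$, while K1 and (\ref{eq:M}) give $p(\beta_i)=\sigma_i$. Applying (\ref{eq:monodromy}) to $e^-=e^-_s$, we get $p-rY=O(z^{-n})$. As $2p=(p-rY)+(p-rY)^{-1}$, the degree of $p$ is exactly $n$.

Conversely, let $p$, $r$ be given. We have $(rY/p)^2\to1$, and we choose the sign of $r$ so that $rY/p\to1$. Then
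$$
p+rY=O(z^n),\qquad p-rY=(p+rY)^{-1}=O(z^{-n}).
$$
Take $s$ with $n_s\le n<n_s+w_s$, and consider
$$
C=M_s(pI+rK)^{-1}=M_s(pI-rK).
$$
This is a polynomial matrix with determinant $1$. The degree bound for $M_s$ and (\ref{eq:M}) give
$$
Ce^+=(p-rY)M_se^+=O(z^{n_s-n}),
\qquad
Ce^-=(p+rY)M_se^-=O(z^{n-n_s})\,e^-_s.
$$
The first component of $e^-_s$ is $O(z^{-w_s})$ by Lemma \ref{lemma:step}, so the first component of $Ce^-$ tends to zero.

Recall that the limits of $e^\pm$ form a basis. If $n_s<n$, the first row of $C$ would therefore tend to zero and vanish identically, contradicting $\det C=1$. Thus $n_s=n$. Now $C$ is bounded, hence constant. Its value at $z=0$ is upper triangular with unit diagonal, because this is true of $M_s(0)$ and of $I-r(0)K(0)$. Its upper right entry is the limit of the first component of $Ce^-$, which is zero. So $C=I$, and (\ref{eq:monodromy}) holds. By K1 and (\ref{eq:M}), $(x^{(s)},v^{(s)})=(\sigma x,\sigma v)$.
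\end{proof}

\subsection{Conditions of Cayley's type}
\label{sec:cayley}

Put
$$
\mathcal{P}(\lambda)=\lambda^{2d}\Delta(1/\lambda)
=\prod_{j=1}^{d-1}\Bigl(1-\frac{\lambda}{\alpha_j}\Bigr)\prod_{i=1}^d\Bigl(1-\frac{\varepsilon_i\lambda}{a_i}\Bigr).
$$
Up to a constant factor, which affects no rank, this is the polynomial under the square root in \cite[Theorem 5.3]{DR12}. For $\alpha_j=\infty$, the corresponding factor is $1$.

\begin{definition}
A power series $B_0+B_1\lambda+B_2\lambda^2+\dots$ satisfies \emph{condition $\mathrm{R}_m$} if $m\ge d$ and
$$
\rank\begin{pmatrix}
B_{d+1}&B_{d+2}&\dots&B_{m+1}\\
B_{d+2}&B_{d+3}&\dots&B_{m+2}\\
\vdots&\vdots&&\vdots\\
B_{d+m-1}&B_{d+m}&\dots&B_{2m-1}
\end{pmatrix}<m-d+1.
$$
The matrix has $m-1$ rows and $m-d+1$ columns. If there are no rows, its rank is zero.
\end{definition}

The next lemma concerns polynomials only. Its substance is classical; compare \cite{RR14,DR19a}.

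\begin{lemma}\label{lemma:rank}
Suppose that $\Delta$ is not a square. Let $\Delta=S_-S_+$ with real monic factors, let $h=\deg S_-$, and let $n\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] $m=(n+h)/2$ is an integer, and the Taylor series of $\sqrt{\mathcal{P}(\lambda)}/S_-(1/\lambda)$ at $\lambda=0$ satisfies $\mathrm{R}_m$;
\item[(ii)] there are real monic polynomials $u_\pm$ such that $S_-u_-^2$ and $S_+u_+^2$ have degree $n$ and differ by a non-zero constant;
\item[(iii)] equation (\ref{eq:pell}) has a real solution with $p=-1$ at the roots of $S_-$ and $p=1$ at the roots of $S_+$.
\end{itemize}
\end{lemma}

\begin{proof}
If $B_j$ are the coefficients of the series in (i), then $Y/S_-=\sum_j B_jz^{d-j}$. So the columns of the matrix consist of the coefficients of $z^{-1},\dots,z^{1-m}$ in $z^iY/S_-$, for $0\le i\le m-d$. They are linearly dependent exactly when there are real polynomials $u_\pm$ with
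\begin{equation}\label{eq:pade}
u_--u_+Y/S_-=O(z^{-m}),\qquad u_+\ne0,\quad\deg u_+\le m-d.
\end{equation}
We use the factorization
\begin{equation}\label{eq:norm}
S_-u_-^2-S_+u_+^2=(u_--u_+Y/S_-)(S_-u_-+u_+Y).
\end{equation}

Assume (i), and take $u_\pm$ as in (\ref{eq:pade}). Since $h<2m$, the last factor in (\ref{eq:norm}) is $2u_+Y+o(z^m)=O(z^m)$. Thus the left-hand side is a bounded polynomial, that is, a constant. It is not zero, since otherwise $\Delta=(S_-u_-/u_+)^2$. This forces $\deg u_+=m-d$, as for a smaller degree the product would tend to zero. So $\deg(S_+u_+^2)=n$, and (ii) follows after scaling. Conversely, under (ii), $m=h+\deg u_-=d+\deg u_+$ is an integer and the last factor in (\ref{eq:norm}) is asymptotic to $2z^m$. This gives (\ref{eq:pade}) and (i).

Assume (ii), with $S_-u_-^2-S_+u_+^2=c$. Then (iii) holds with
$$
p=\frac2cS_-u_-^2-1=\frac2cS_+u_+^2+1,\qquad r=\frac2cu_-u_+.
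$$
Conversely, under (iii), the equality $(p+1)(p-1)=S_-S_+r^2$ shows that $S_-$ divides $p+1$ and $S_+$ divides $p-1$. The quotients are coprime and their product is $r^2$. Hence $p+1=\kappa S_-u_-^2$ and $p-1=\kappa S_+u_+^2$, where $u_\pm$ are real and monic and $\kappa$ is the leading coefficient of $p$. Subtraction gives (ii).
\end{proof}

\begin{theorem}[Cayley-type conditions]\label{th:cayley}
Let $\mathcal{T}$ be a regular billiard trajectory within $\mathcal{E}$ in $\mathbf{E}^{k,l}$, space-like, time-like or light-like, with caustics $\mathcal{Q}_{\alpha_1},\dots,\mathcal{Q}_{\alpha_{d-1}}$.
\begin{itemize}
\item[(a)] $\mathcal{T}$ is $(m,\sigma)$-periodic for some $\sigma$ if and only if $\sqrt{\mathcal{P}(\lambda)}$ satisfies $\mathrm{R}_m$. In that case, $\mathcal{T}$ is $2m$-periodic.

\item[(b)] $\mathcal{T}$ is $n$-periodic if and only if there is a set $J\subset\{1,\dots,d-1\}$, possibly empty, such that $n+|J|$ is an even number $2m$ and
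$$
\sqrt{\mathcal{P}(\lambda)}\ \prod_{j\in J}\frac{\lambda}{1-\lambda/\alpha_j}
$$
satisfies $\mathrm{R}_m$.

\item[(c)] More generally, $\mathcal{T}$ is $(n,\sigma)$-periodic if and only if, for some $J\subset\{1,\dots,d-1\}$ and
$$
S_-(z)=\prod_{\sigma_i=-1}(z-\beta_i)\prod_{j\in J}(z-\gamma_j),
$$
the sum $n+\deg S_-$ is an even number $2m$ and $\sqrt{\mathcal{P}(\lambda)}/S_-(1/\lambda)$ satisfies $\mathrm{R}_m$.
\end{itemize}
\end{theorem}

\begin{proof}
In a solution of (\ref{eq:pell}), $p$ equals $\pm1$ at every root of $\Delta$. Thus the requirements of Proposition \ref{prop:pell} amount to statement (iii) of Lemma \ref{lemma:rank} for one of the polynomials $S_-$ in (c), namely the one with $J=\{j\mid p(\gamma_j)=-1\}$. This proves (c), and (b) is the case $\sigma=I$.

For (a), apply the lemma with $S_-=1$ and $n=2m$. Condition $\mathrm{R}_m$ for $\sqrt{\mathcal{P}}$ is then equivalent to an identity $u_-^2-\Delta u_+^2=c\ne0$ with $\deg u_-=m$. Here $c=u_-(0)^2$, because $\Delta(0)=0$. Up to scaling, this is a solution of the Pell equation with $\deg p=m$ and $p(0)=1$, so Proposition \ref{prop:pell} applies. The last assertion of (a) is (b) with $J=\emptyset$.
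\end{proof}

These conditions involve only the ellipsoid and the caustics, which proves the following.

\begin{theorem}[Poncelet theorem]\label{th:poncelet}
If a regular trajectory within $\mathcal{E}$ is $n$-periodic, or $(n,\sigma)$-periodic, then so is every regular trajectory with the same caustics.
\end{theorem}

\begin{remark}\label{rem:compare}
For $n=2m$, the condition in \cite[Theorem 5.3]{DR12} is $\mathrm{R}_m$ for $\sqrt{\mathcal{P}}$. Its exact meaning is given by (a): the trajectory closes after $m$ reflections up to a coordinate symmetry. This is also how the Euclidean criterion is stated in \cite{RR14,DR19a}. For $d=2$, it is equivalent to $2m$-periodicity, since $J$ in (b) must then be empty.

For $n=2m+1$, the condition in \cite{DR12} is $\mathrm{R}_{m+1}$ for $\lambda\sqrt{\mathcal{P}}$, which is the case $S_-=z$ of Lemma \ref{lemma:rank}. Replacing $p$ by $-p$ interchanges $S_-$ and $S_+$. So this condition is equivalent to the one in (c) with $\sigma=-I$ and $J=\{1,\dots,d-1\}$. It implies that $n$ reflections take $(x,v)$ to $(-x,-v)$.
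\end{remark}

The next two examples show that the sets $J$ cannot be omitted, for either parity of $n$. In each, the listed direction vectors have equal scalar squares, and the difference of two consecutive ones is a normal at the vertex between them and is not light-like. Hence the reflection law holds.

\begin{example}\label{ex:triangle}
Within the ellipse $x_1^2/16+3x_2^2/80=1$ in $\mathbf{E}^{1,1}$, take the triangle with vertices $(4,0)$, $(1,5)$, $(1,-5)$ and directions $(-3,5)$, $(0,-4)$, $(3,5)$. Its caustic has $\alpha_1=15$. With $\lambda=240\tau$, we have $\mathcal{P}=(1-15\tau)(1+9\tau)(1-16\tau)$ and
$$
\sqrt{\mathcal{P}}=1-11\tau-80\tau^2+\dots,
\qquad
\frac{\tau\sqrt{\mathcal{P}}}{1-16\tau}=\tau+5\tau^2+O(\tau^4).
$$
The condition $B_2=0$ of \cite{DR12} fails, while (b) holds with $J=\{1\}$.
\end{example}

\begin{example}\label{ex:quadrilateral}
Within the ellipsoid $6x_1^2+7x_2^2+x_3^2=11200$ in $\mathbf{E}^{2,1}$, take the quadrilateral with vertices
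$$
(0,-30,70),\quad(b,12,84),\quad(0,5,105),\quad(-b,12,84),\qquad b=56/\sqrt6,
$$
and directions $(b,42,14)$, $(-4b,-28,84)$, $(-4b,28,-84)$, $(b,-42,-14)$. Its caustics are the ellipsoids with $\alpha_1=1400$ and $\alpha_2=-5600$. For $n=4$ and $d=3$, the condition of \cite{DR12} asks for a negative rank. On the other hand, with $\lambda=11200\tau$,
$$
\frac{\tau^2\sqrt{\mathcal{P}}}{(1-8\tau)(1+2\tau)}
=\tau^2\sqrt{\frac{(1-6\tau)(1-7\tau)(1+\tau)}{(1-8\tau)(1+2\tau)}}
=\tau^2-3\tau^3+O(\tau^6),
$$
so (b) holds with $J=\{1,2\}$.
\end{example}

\section{Symmetric and degenerate cases}
\label{sec:degenerate}

In Section \ref{sec:multiple}, we remove the regularity assumption. This settles the cases of coinciding parameters mentioned in \cite[Remark 5.6]{DR12}. Section \ref{sec:tropic}, on which no proof depends, justifies our reflection law at tropic points.

\subsection{Coinciding parameters}
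\label{sec:multiple}

Let the $a_i$ be arbitrary positive numbers. In this subsection, orthogonality refers to the positive definite product $[\,\cdot\,,\cdot\,]$. Call a trajectory \emph{full} if no eigenvector of $D$ is orthogonal to both $x$ and $v$. Equivalently, for each $\beta$, the vectors $(x_i,v_i)$ with $\beta_i=\beta$ are linearly independent. In particular, each value then occurs at most twice among the $\beta_i$.

It suffices to treat full trajectories. Indeed, an eigenspace of $D$ is spanned by coordinate axes with the same $a_i$ and $\varepsilon_i$. So if a trajectory is not full, a rotation within an eigenspace makes $x_i=v_i=0$ for some $i$. The trajectory then belongs to the billiard in the hyperplane $x_i=0$. Passing to this hyperplane leaves $\Phi$ unchanged, and so removes one parameter $\varepsilon_ia_i$ from the list of caustics. After finitely many such steps, the trajectory is full. This also shows that a trajectory is full whenever no $\gamma_j$ equals any $\beta_i$.

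The following lemma adapts the familiar description of caustics by an eigenvalue problem, cf.\ \cite{Mos80}.

\begin{lemma}\label{lemma:caustics}
The numbers $\gamma_j$ are real. For a full trajectory, each value occurs among them at most twice, and a repeated value $\gamma$ differs from $0,\beta_1,\dots,\beta_d$ and satisfies $L(\gamma)=0$.
\end{lemma}

\begin{proof}
Put $H\xi=(z-D)\xi-z[\xi,x]x$. On the hyperplane $[\xi,v]=0$, consider the pencil of quadratic forms
$$
[H\xi,\xi]=z\bigl([\xi,\xi]-[\xi,x]^2\bigr)-[D\xi,\xi].
$$
The coefficient of $z$ is positive definite, by the Cauchy--Schwarz inequality and because $x$ is not in the hyperplane. The formulas for a rank one perturbation give $\det H=-\chi U$ and $[H^{-1}v,v]=-\Phi/(zU)$. By Cramer's rule, the determinant of the pencil is a non-zero constant times their product, which is $\prod(z-\gamma_j)$. Simultaneous diagonalization now shows that the $\gamma_j$ are real, and that the multiplicity of a value $\gamma$ is the dimension of the kernel of the form at $z=\gamma$.

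This kernel consists of the vectors $\xi$ such that, for some $c_1$, $c_2$,
\begin{equation}\label{eq:kernel}
(\gamma-D)\xi=c_1x+c_2v,\qquad c_1=\gamma[\xi,x],\qquad[\xi,v]=0.
\end{equation}
For a full trajectory, the map $\xi\mapsto(c_1,c_2)$ is injective. Indeed, if it sent some $\xi\ne0$ to zero, then $\xi$ would be an eigenvector of $D$, so $\gamma\ne0$, and $\xi$ would be orthogonal to $x$ and $v$. Thus the multiplicity is at most two.

If it equals two, all pairs $(c_1,c_2)$ occur, so $\gamma\ne0$. Moreover, $x$ and $v$ lie in the image of $\gamma-D$ and are orthogonal to its kernel, which is therefore trivial. Solving the first equation of (\ref{eq:kernel}) for $\xi$, we turn the other two into $c_1U+c_2V=0$ and $c_1V+c_2W=0$ at $z=\gamma$. These hold for all $c_1$, $c_2$, so $L(\gamma)=0$.
\end{proof}

\begin{theorem}\label{th:degenerate}
Let a full trajectory have $q\ge0$ repeated caustics. Delete both copies of each from the list of caustics, form $\Delta$, $\mathcal{P}$ and the sets $J$ using the remaining ones, and replace $d$ by $d-q$ in condition $\mathrm{R}_m$. Then Proposition \ref{prop:pell} and Theorem \ref{th:cayley} hold for this trajectory. Consequently, Theorem \ref{th:poncelet} holds with ``full'' in place of ``regular''.
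\end{theorem}

\begin{proof}
Let $g=\prod(z-\gamma)$, over the $q$ repeated values, and redefine $K=\chi L/g$ and $Y=\chi y/g$. By Lemma \ref{lemma:caustics}, $K$ is polynomial and $K(0)$ has the same form as before. The new $\Delta$ equals $-\det K=Y^2$ and has degree $2(d-q)$. Regularity entered Section \ref{sec:periodic} only through K1--K3, so we check these properties.

At a simple $\beta_i$, the matrix $K$ is as in the proof of Lemma \ref{lemma:K}. At a double value $\beta=\beta_i=\beta_j$, it has a zero of order exactly one, since $L$ has a simple pole there. Thus K1 holds. Away from $0$ and the $\beta_i$, the roots of $\Delta$ are simple, so $K$ has no other zeros.

Property K2 served only to show that $r$ in (\ref{eq:monodromy}) has no poles, and it remains to verify this at a double value $\beta$. The matrix $M_s(\beta)$ has the independent eigenvectors $(x_i,v_i)^T$ and $(x_j,v_j)^T$, with eigenvalues $\sigma_i$ and $\sigma_j$. Its determinant is $1$, so it equals $\pm I$. Hence its traceless part $rK$ vanishes at $\beta$, and $r$ has no pole there.

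As for K3, if the $\beta_i$ are distinct, then $\Delta$ has at least $d+1$ distinct roots and degree at most $2d$. Otherwise, (\ref{eq:Phi}) shows that $\Phi\to-\infty$ at a double value, so $\Delta=(\chi/g)^2\Phi$ takes negative values. In neither case is $\Delta$ a square.
\end{proof}

\begin{remark}
Fullness cannot be dropped from the Poncelet theorem. In the Minkowski plane, the trajectory along the $x_1$-axis is $2$-periodic. The other trajectories whose lines pass through the foci $(\pm\sqrt{a_1+a_2},0)$ have the same degenerate caustic $\mathcal{Q}_{-a_2}$, but they are not $2$-periodic, by Theorem \ref{th:cayley}(b).
\end{remark}

\subsection{Reflection at tropic points}
\label{sec:tropic}

In \cite{DR12}, the reflection at a tropic point is defined by $v'=-v$. For $d=2$ this is our law, as $\mathcal{N}_x$ is then the whole plane. For $d\ge3$ the two laws differ, and we check that ours is the limit of the ordinary motion. The distinction does not affect trajectories that avoid tropic points.

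Let a state $(x,v)$ with $\delta=[Dx,x]\ne0$ approach a state at a tropic point, and put $\kappa=[Dx,Dx]$. Then $v'=v-2Dx/\delta$, and as $\delta\to0$,
$$
t=\frac{\delta^2}{2\kappa}+O(\delta^3),\qquad
x'=x-\frac{\delta}{\kappa}Dx+O(\delta^2),\qquad
\delta':=[Dx',x']=-\delta+O(\delta^2).
$$
After the second reflection, the velocity is
$$
v''=v-\Bigl(\frac2\delta+\frac2{\delta'}\Bigr)Dx+\frac{4t}{\delta\delta'}D^2x-\frac{2t}{\delta'}Dv.
$$
The coefficients of $Dx$ and $D^2x$ are bounded, and that of $Dv$ tends to zero. So, at the limiting state, every limit point $v^*$ of $v''$ satisfies
$$
v^*-v\in\mathcal{N}_x,\qquad
\langle v^*,v^*\rangle=\langle v,v\rangle,\qquad
\langle Dx,v^*\rangle=-1=-\langle Dx,v\rangle.
$$
A vector in the Lorentzian plane $\mathcal{N}_x$ is determined by its scalar square and its product with the light-like vector $Dx$, provided that this product is not zero. Hence the $\mathcal{N}_x$-components of $v^*$ and $v$ are opposite and their orthogonal components agree, as prescribed in Section \ref{sec:map}.

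\end{document}
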